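\documentclass[pre,onecolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator\sign{sign}

\begin{document}

\title{Thermalization law of a relativistic Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the late-time behavior of the nonlinear, isotropic Boltzmann equation for massive scalar bosons with $\phi^4$-interaction, in the limit of a vanishing infrared cutoff and a vanishing condensate seed. Every overpopulated initial state with a sufficiently thin tail, including the step function of the color glass picture, is shown to form a condensate in finite time and to converge strongly to equilibrium. The convergence is never exponential. The upper envelope of the distance to equilibrium is $\exp[-(2+o(1))\sqrt{at/T_*}]$, where $a/E$ is the equilibrium damping rate of a particle with large energy $E$ and $T_*$ is the highest temperature attained by the tail of the distribution. Both the exponent $1/2$ and the constant $2$ are exact, and no smallness condition is imposed. The upper bound follows from a localized entropy balance and the lower bound from an evolution equation for the Laplace transform.
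\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

At a given energy density a Bose gas can accommodate only a limited number of particles in its excited modes. The limit is reached by the distribution
\begin{equation}
n_x=\frac{1}{\ee^{\beta x}-1}\,,\qquad x=E-m\,,\qquad \beta=1/T\,,
\end{equation}
and all further particles have to join a Bose-Einstein condensate. Such overpopulated states occur in cold atomic gases and have been proposed for the early stage of heavy-ion collisions. Following Semikoz and Tkachev \cite{ST}, Meistrenko, van Hees, Zhou and Greiner \cite{MHZG} coupled the relativistic Boltzmann equation to a condensate and solved it numerically for a step-like initial state. They found convergence to the expected equilibrium and noticed that the hard modes lag far behind the condensate. The law of this relaxation is the subject of the present work.

Rigorous results exist mainly for non-relativistic bosons. Lu constructed global measure solutions \cite{Lu04}, and condensation in finite time was proved by Lu \cite{Lu13} and by Escobedo and Vel\'azquez \cite{EV}. Cai and Lu obtained strong convergence with a small algebraic rate \cite{CL}, and Luo and Liu recently extended condensation and convergence to more degenerate cross sections \cite{LL}. For the relativistic quantum equation the equilibria are studied in \cite{EMV} and small perturbations without condensate in \cite{BJY}.

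The relativistic $\phi^4$-theory differs from these gases in the ultraviolet, where the damping rate decreases like $a/E$. Its linearized collision operator therefore has no gap \cite{Moore,OS,Gav}. A tail $\ee^{-bE}$ that is damped with this rate suggests a deviation of the size
\begin{equation}
\max_E\,\ee^{-bE-at/E}=\ee^{-2\sqrt{abt}}\,.
\label{eq:heur}
\end{equation}
This heuristic mechanism goes back to Caflisch's treatment of soft potentials \cite{Caf}; for the classical equation see also the lower bounds from slowly decaying initial tails in \cite{CCL} and the sharp rates near equilibrium in \cite{CHJ}. We prove that \eqref{eq:heur}, with the appropriate $b$, is the exact law of the nonlinear equation in the presence of a condensate. This holds arbitrarily far from equilibrium, and also for initial states that have no tail at all. To our knowledge no convergence rate was known for this system.

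Sec.~\ref{sec:2} specifies the equation and its solutions. In Sec.~\ref{sec:3} we state the result and derive it from estimates whose proofs are collected in the appendices.

\section{Boltzmann equation with a condensate}
\label{sec:2}

Energies are measured in a fixed unit, and we write $E_x=x+m$, $p_x=\sqrt{x(x+2m)}$ and $\rho_x=p_xE_x$ with $m>0$. For the matrix element $|\mathcal M|^2/\nu=18\lambda^2$ of \cite{MHZG} and the rescaled time $t=9\lambda^2t_{\rm phys}/(32\pi^3)$ the isotropic equation is (App.~\ref{sec:a})
\begin{equation}
\rho_1\partial_tf_1=\int\dd x_3\,\dd x_4\,\min_i p_i\,
\big[(1+f_1)(1+f_2)f_3f_4-f_1f_2(1+f_3)(1+f_4)\big]\,,
\label{eq:B}
\end{equation}
where $x_2=x_3+x_4-x_1\ge0$. The condensate is included by means of the measures
\begin{equation}
\dd G=\rho f\,\dd x+N_c\,\delta_0\,,\qquad \dd\mu=\dd G/E\,,\qquad M=\int\dd\mu\,,
\end{equation}
with $N_c=2\pi^2n_{\rm cond}$. The number $N=\int\dd G$ and the kinetic energy $U=\int x\,\dd G$ are conserved. We order the energies in a collision as $s\le y\le z\le x=y+z-s$ and set $\Delta\zeta=\zeta_s+\zeta_x-\zeta_y-\zeta_z$. The coupled equations of \cite{MHZG} then combine to
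\begin{align}
\frac{\dd}{\dd t}\int\zeta\,\dd G&=2\int_{s\le y\le z}\Delta\zeta\;j(\dd s)\,\dd y\,\dd z\,,\label{eq:weak}\\
j(\dd s)&=\mu(\dd s)\,[f_yf_z-f_x(1+f_y+f_z)]+p_s\,\dd s\,f_yf_z(1+f_x)\,.\nonumber
\end{align}

The initial state consists of a function $f_0\ge0$ with $U>0$ and a condensate $N_c(0)\ge0$, which may vanish. We fix $\beta$ by $U=\int x\rho n\,\dd x$ and assume
\begin{equation}
N_\infty:=N-\int\rho n\,\dd x>0\,,\qquad \int\ee^{b_0x}\dd G_0<\infty\quad\text{for some }b_0>\beta\,.
\label{eq:data}
\end{equation}
Every overpopulated step function satisfies \eqref{eq:data}. The equilibrium is $\dd G_\infty=\rho n\,\dd x+N_\infty\delta_0$.

Numerical treatments use a smallest non-zero momentum and a small seed for the condensate \cite{MHZG,EGTW}. We define the solutions in the same way and then remove both.
\begin{enumerate}
\item Only the energies $\{0\}\cup[\eps,\infty)$ are kept in \eqref{eq:weak}, with $y\ge\eps$. The initial condensate is $N_c(0)+\eps$. The function $f_0$ is multiplied by a constant $c_\eps\to1$, chosen such that $\int_\eps^\infty x\rho(f-n)\,\dd x=0$. Deviations from equilibrium are measured by $\varphi=f-n$, which is set to zero on $(0,\eps)$.

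\item For $\eps>0$, Eq.~\eqref{eq:weak} is an ordinary differential equation with a bounded cubic right-hand side for $(\rho f,N_c)\in L^1\times\mathbb R$. The same holds with an additional weight $\ee^{bx}$. Every loss term contains the affected occupation number, so positivity is preserved, and number conservation makes the solution $G^\eps_t$ global. Polynomial moments obey linear inequalities and stay finite.

\item Along a sequence $\eps\to0$ the $G^\eps_t$ converge weakly, locally uniformly in $t$, to measures $G_t$ that solve the equation without cutoff (App.~\ref{sec:a}). By a \emph{solution} we mean any such limit.
\end{enumerate}

With $u=f/(1+f)=\ee^{-\theta}$ the relative entropy is
\begin{equation}
H=\int\rho\,\hh(f|n)\,\dd x\,,\qquad \hh(f|n)=\int_n^f\frac{f-v}{v(1+v)}\,\dd v\,,\qquad \psi:=\partial_f\hh=\beta x-\theta\,.
\end{equation}
It equals the entropy of the equilibrium minus that of $f$. For $\eps>0$ the chain rule applies, since the loss terms contain the integrable combination $f\theta$ and the gain terms have a fixed sign. Writing $\Gamma(A,B)=(A-B)\ln(A/B)$, it gives
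\begin{align}
-\dot H&=\frac14\int\min_ip_i\prod_i(1+f_i)\,\Gamma(u_1u_2,u_3u_4)+\frac{N_c}{m}D_\infty\,,\label{eq:H}\\
D_R&=\int_{y,z\ge\eps,\;y+z\le R}(1+f_y)(1+f_z)(1+f_{y+z})\,\Gamma(u_yu_z,u_{y+z})\,\dd y\,\dd z\,.
\end{align}
From $\hh\ge(f-n)^2/[8(1+n)(f+n)]$ and the Cauchy-Schwarz inequality we also have
\begin{equation}
\int_0^RxE\,|\varphi|\,\dd x\le C\Big(\int_0^R\rho\,\hh\,\dd x\Big)^{1/2}.
\label{eq:CK}
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $\eps$ and of time, and $x\wedge y=\min(x,y)$.

\section{Relaxation of overpopulated systems}
\label{sec:3}

The law of thermalization involves two numbers,
\begin{equation}
a=\int\frac{\dd G_\infty}{E}\,,\qquad
b_*=\frac1{T_*}=\sup\Big\{b:\ \sup_{t\ge0}\int\ee^{bx}\dd G_t<\infty\Big\}\,.
\end{equation}
As the distance to equilibrium we use the total variation, averaged over a unit time,
\begin{equation}
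\Xi(t)=\int_t^{t+1}\dd t'\int E\;\dd|G_{t'}-G_\infty|\,,
\end{equation}
which includes the deviation of the condensate.

\medskip
\noindent\textbf{Theorem.} \emph{Under the assumption \eqref{eq:data} every solution satisfies $T\le T_*<\infty$ and $G_t(\{0\})\to N_\infty$. In particular a condensate forms in finite time. Moreover,}
\begin{equation}
\limsup_{t\to\infty}\frac{\ln\Xi(t)}{\sqrt t}=-2\sqrt{a\,b_*}\,.
\label{eq:main}
\end{equation}

In physical units the exponent is
\begin{equation}
2\sqrt{ab_*t}=\frac{3\lambda}{2}\sqrt{\frac{n_s\,t_{\rm phys}}{\pi T_*}}\,,\qquad
n_s=\frac{n^{\rm eq}_{\rm cond}}{m}+\int\frac{\dd^3p}{(2\pi)^3}\frac{n}{E}\,.
\end{equation}
Setting $T_*=T$ gives a limit on the speed of thermalization that depends only on the equilibrium state.

Secs.~\ref{sec:31}--\ref{sec:33} concern the regularized solutions, and we drop the index $\eps$ where possible. The words \emph{at late times} mean: for $t_0\le t\le t_f$, with $t_0$ large, $t_f$ arbitrary, and $\eps\le\eps(t_f)$ in the chosen sequence. Constants never depend on $t_f$.

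\subsection{Dynamics of the hard modes}
\label{sec:31}

The following estimate holds for $\varphi=f-n$ and also for $\varphi=f$. Let $\Lambda$ be non-decreasing with $0\le\Lambda(\xi)\le b_1\xi$, where $b_1<\beta$ is required in the first case. Let $V(t,x)>0$ be non-decreasing in $x\ge1$ and satisfy
\begin{equation}
V(t,x+\xi)\le(1+\xi/x)^2\,\ee^{\Lambda(\xi)}V(t,x)\quad(\xi\ge0)\,,\qquad \partial_tV\le a'V/x\,.
\label{eq:V}
\end{equation}
Suppose that $\int\ee^{\Lambda}\dd G_t\le A$ and $\frac{k-1}{k+1}M\ge a'+\eta$ with $k\ge3$ and $a',\eta>0$. Then, as shown in App.~\ref{sec:b},
\begin{equation}
\frac{\dd}{\dd t}\int(x-2)_+^k\,V\rho\,|\varphi|\,\dd x\le C\,V(t,R_1)\,B\,,\qquad B=\int_0^{R_1}x|\varphi|\,\dd x\,.
\label{eq:hard}
\end{equation}
The constants $C$ and $R_1\ge3$ depend on $A,k,b_1,\eta$, but not otherwise on $\Lambda$ and $V$.

A first consequence is that a bound on an exponential moment improves itself. For $0\le b\le\beta$ and any $t_f$,
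\begin{equation}
\sup_{t\le t_f}\int\ee^{bx}\dd G^\eps_t\le A\quad\Longrightarrow\quad
\sup_{t\le t_f}\int\ee^{(b+\delta)x}\dd G^\eps_t\le A+2\,,\qquad\delta=\delta(A)>0\,.
\label{eq:open}
\end{equation}
To see this, let $b+\delta\le(\beta+b_0)/2$ and assume the second bound up to a time $t_1$. Since $M\ge N^2/(U+mN)$, we may use \eqref{eq:hard} with $\varphi=f$, $k=3$ and
\[
V=\ee^{(b+\delta)x}\Big[\frac{x}{x+c(t_1-t)}\Big]^2
\]
for small $c$. The source is integrable in time, so that $\int x\,\ee^{(b+\delta)x}\dd G_{t_1}\le C(A)$. Hence $\int\ee^{(b+\delta)x}\dd G_{t_1}\le A+\delta\,C(A)\le A+1$ for small $\delta$, and \eqref{eq:open} follows by continuity. The case $b=0$ shows that $b_*>0$.

With this uniform control of the tail, App.~\ref{sec:c} yields
\begin{equation}
H\to0\qquad\text{as }t\to\infty\text{ and }\eps\to0\text{ jointly}\,.
\label{eq:Hto0}
\end{equation}
By \eqref{eq:CK} and number conservation, $G_t$ converges weakly to $G_\infty$. Fatou's lemma then gives $b_*\le\beta$.

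For $b<b_*$ the moments $\int\ee^{bx}\dd G^\eps_t$ converge to those of $G_t$, uniformly on $[0,t_f]$. Indeed, put $A=1+\sup_t\int\ee^{bx}\dd G_t$. A bound by $A$ at some order implies, through \eqref{eq:open}, convergence at an order larger by $\delta(A)/2$. As long as this order does not exceed $b$, the bound by $A$ is restored for small $\eps$, and finitely many steps reach $b$. Two consequences will be used. First, at late times the integral of a continuous function of growth $O(\ee^{bx})$, $b<b_*$, is arbitrarily close to its equilibrium value. Second,
\begin{equation}
\sup_t\int\ee^{bx}\dd G_t\to\infty\qquad\text{as }b\uparrow b_*\,,
\label{eq:div}
\end{equation}
because otherwise \eqref{eq:open} would lead beyond $b_*$.

\subsection{Formation of the condensate}
\label{sec:32}

Here we adapt the convexity method of \cite{Lu13,CL,LL} to the regularized equation. For convex $\zeta\ge0$ one has (App.~\ref{sec:a})
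\begin{equation}
\frac{\dd}{\dd t}\int\zeta\,\dd G\ge2\int\big[\mu(\dd s)\,\delta^2\zeta+p_s\,\dd s\,\Delta\zeta\big]f_yf_z\,\dd y\,\dd z-C_0\int\zeta\,\dd G\,,
\label{eq:conv}
\end{equation}
where $\delta^2\zeta=\zeta_{z+y-s}+\zeta_{z-y+s}-2\zeta_z$ and $\Delta\zeta$ are non-negative. We apply this to $L_r=\int\ee^{-x/r}\dd G$, for which
\[
\delta^2\zeta=\ee^{-(s+z-y)/r}\big(1-\ee^{-(y-s)/r}\big)^2.
\]
At late times $\int_1^2f\,\dd x\ge c$. The collisions with $s\in[r,2r]$ and $y,z\in[1,2]$ therefore give $L_r\ge c\,r^{3/2}$ for $\eps\le r\le r_0$, with some fixed $r_0$.

Assume that $L_\ell\ge N_1$ at some late time, with $\ell$ small. Set $r=\ell^{5/4}\ge\eps$ and $\omega=\ell^{-1/32}$, and consider the following time interval of length $\ell^{1/4}$. On this interval \eqref{eq:conv} gives $G([0,\omega\ell])\ge N_1-C\ell^{1/4}$. Suppose that $(2\omega r,\omega\ell]$ contains at least the number $\ell^{1/8}$ throughout. Dividing it into cells of length $r$, the Cauchy-Schwarz inequality yields
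\begin{equation}
\int_{y,z>2\omega r,\;|y-z|\le r}f_yf_z\,\dd y\,\dd z\ge c\,\frac{r\,\ell^{1/4}}{(\omega\ell)^2}=c\,\ell^{-7/16}\,.
\label{eq:cells}
\end{equation}
The energies $s\le\omega r$ account for at least half of $L_r$, since $N\ee^{-\omega}\ll r^{3/2}$. Thus $\dot L_r\ge c\,\ell^{-7/16}L_r$, and $L_r$ grows by the factor $\exp(c\,\ell^{-3/16})$. This contradicts $c\,r^{3/2}\le L_r\le N$. At some time of the interval we therefore have $G([0,2\omega r])\ge N_1-C\ell^{1/8}$, and so
\[
L_{\ell/2}\ge N_1-C\ell^{1/8}.
\]

We repeat this step with $\ell/2,\ell/4,\dots$ until $r<\eps$. In the last step we use the exact equation
\begin{equation}
\dot N_c=\frac{N_c}{m}\Big[\int_{|y-z|<\eps}f_yf_z\,\dd y\,\dd z-\int(x-2\eps)_+f\,\dd x\Big]\,,
\end{equation}
which implies $\dot N_c\ge-CN_c$ and $N_c\ge\eps\,\ee^{-Ct_f}$. As in \eqref{eq:cells}, a number $\ell^{1/8}$ remaining in $(0,\omega\ell]$ would amplify $N_c$ by at least $\exp(c\,\eps^{-3/20})$, which is impossible for small $\eps$. Times and losses of all steps form geometric series, so that
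\[
N_c(t+C\ell^{1/4})\ge L_\ell(t)-C\ell^{1/8}\,.
\]
For fixed $\ell$ the late-time value of $L_\ell$ is close to its equilibrium value, which exceeds $N_\infty$. Hence, for every $\eta>0$,
\begin{equation}
N_c\ge N_\infty-\eta\qquad\text{at late times}\,.
\label{eq:Nc}
\end{equation}
The weight of the closed set $\{0\}$ cannot decrease in a weak limit. Applying this to $\eps\to0$ and then to $t\to\infty$ proves $G_t(\{0\})\to N_\infty$.

The condensate also limits the population of the softest modes. From \eqref{eq:conv} with $s=0$ and $y,z\in[r,2r]$ we obtain $\int_t^{t+1}G([r,2r])^2\dd t'\le Cr$ for $r\le1$. Summation over dyadic $r$ gives, at late times and for any $0<\eta<1/2$,
\begin{equation}
G_t((0,r])\le r^{1/2-\eta}\,\Theta(t)\quad\text{for all }r>0\,,\qquad\int_t^{t+1}\Theta^2\,\dd t'\le C_\eta\,.
\label{eq:IR}
\end{equation}

\subsection{Upper bound on the distance to equilibrium}
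\label{sec:33}

The global entropy is quadratic in small deviations and does not give the constant in \eqref{eq:main}. We therefore use the entropy only below an energy $R$, and the estimate \eqref{eq:hard} for the hard modes.

Let $\tilde D_R=D_R+\eps$ and $\tau_R=\int_R^\infty x\rho|\varphi|\,\dd x$. For $R\ge2$ and $H$ small, depending on $R$, App.~\ref{sec:d} shows that
\begin{align}
\int_0^R\rho\,\hh\,\dd x&\le C_R\big(\tilde D_R+\tau_R^2\big)\,,\label{eq:Da}\\
\int_0^Rx|\varphi|\,\dd x&\le C_R\,\tilde D_R^{1/2}+C\,\tau_R\,,\label{eq:Db}\\
\int_0^2\rho|\varphi|\,\dd x&\le C_\eta\big(\tilde D_2^{1/2-\eta}+\tau_2\big)+G\big((0,C\tilde D_2]\big)\,.\label{eq:Dc}
\end{align}
In \eqref{eq:Db} the constant $C$ is independent of $R$.

Next let $w=1$ on $[0,R]$, decreasing linearly to zero at $R+1$. With $\beta'=2\beta/3$ we define
\[
F=\int w\rho\,\hh\,\dd x\,,\qquad D=\int_R^{R+1}D_{R'}\,\dd R'\,,\qquad
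Y=\int(1\wedge x)E^3\ee^{\beta'(x\wedge R)}|\varphi|\,\dd x\,.
\]
For $R\ge3$ the entropy exchanged with the hard modes is quadratic in $Y$ and exponentially small in $R$ (App.~\ref{sec:e}):
\begin{equation}
\dot F\le-\frac{N_c}{m}D+CR\,\ee^{-\beta R/3}\,Y^2\,.
\label{eq:F}
\end{equation}

Now fix $0<K<2\sqrt{ab_*}$. Choose $a'<a$ and $b<b_*$ with $K<2\sqrt{a'b}$, choose $b_1$ with $\max(b,\beta')<b_1<\beta$, and set
\begin{align}
\Lambda(\xi)&=b\,\xi+(b_1-b)(\xi\wedge R)\,,\\
V(t,x)&=\sup_{\xi\ge0}\exp\Big[\beta'\big((x+\xi)\wedge R\big)-\frac{a'(t_1-t)}{x+\xi}-\Lambda(\xi)\Big]\,,\qquad t\le t_1\,.
\end{align}
Since $\Lambda$ is subadditive, $V$ satisfies \eqref{eq:V}. At late times the remaining hypotheses of \eqref{eq:hard} hold with a large $k$ and $A=1+\int\ee^{b_1x}\dd G_\infty$, both independent of $R$. The function $\chi(\sigma)=V(t_1-\sigma,1)$ obeys
\begin{equation}
\chi(\sigma)\le\min\Big\{C\ee^{-c\sqrt\sigma},\;C_R\,\ee^{-2\sqrt{a'b\sigma}}\Big\}\,,
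\end{equation}
because $\beta'(\xi\wedge R)-\Lambda(\xi)$ is bounded by $-\min(b,b_1-\beta')\,\xi$ and also by $bR-b\xi$. For $Z=\int(x-2)_+^k\,\ee^{\beta'(x\wedge R)}\rho|\varphi|\,\dd x$, integration of \eqref{eq:hard} gives
\begin{equation}
Z(t_1)\le C_R\,\chi(t_1-t_0)+C\int_{t_0}^{t_1}\chi(t_1-t)B(t)\,\dd t\,.
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2([t_0,t_f],\ee^{2K\sqrt t}\dd t)$. By dominated convergence,
\[
\int_0^\infty\chi(\sigma)\,\ee^{K(\sqrt{t_0+\sigma}-\sqrt{t_0})}\dd\sigma\to\int_0^\infty\chi\,\dd\sigma\le C\qquad(t_0\to\infty)\,.
\]
For $t_0\ge t_0(R)$, Young's inequality therefore yields $\|Z\|\le C_{R,t_0}+C_1\|B\|$ with $C_1$ independent of $R$. On the other hand, \eqref{eq:Db} at an intermediate energy $R_2\in[R_1,R]$ gives $B\le C_{R_2}(D+\eps)^{1/2}+CZ/R_2$. We fix $R_2$ so large that $CC_1/R_2\le1/2$. Since $Y\le C(B+Z)$,
\begin{equation}
\|Y\|^2\le C_{R,t_0}+C_2\,\|(D+\eps)^{1/2}\|^2\,,
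\label{eq:Y}
\end{equation}
where $C_2$ is again independent of $R$. Eqs.~\eqref{eq:Nc}, \eqref{eq:Da} and \eqref{eq:F} imply
\begin{equation}
\frac{\dd}{\dd t}\big(\ee^{2K\sqrt t}F\big)\le\ee^{2K\sqrt t}\Big[\frac{KC_R}{\sqrt t}\big(D+\eps+Y^2\big)-\frac{N_\infty}{2m}D+CR\,\ee^{-\beta R/3}Y^2\Big]\,.
\end{equation}
We integrate in time and insert \eqref{eq:Y}. Choosing first $R$ and then $t_0$ large, the negative term absorbs all multiples of $\|D^{1/2}\|^2$, which is finite by \eqref{eq:H}. Thus
\begin{equation}
\int_{t_0}^{t_f}\ee^{2K\sqrt t}\,\big(D+\eps+Y^2\big)\,\dd t\le C\qquad\text{for }\eps\le\eps(t_f)\,.
\end{equation}
Eqs.~\eqref{eq:IR} and \eqref{eq:Dc} now bound the average of $\int E\rho|\varphi|\,\dd x$ over $[t,t+1]$ by $C\ee^{-(1-2\eta)K\sqrt t}$. Number conservation gives the same bound for the condensate. The total variation is lower semicontinuous, so the bound holds for $\Xi$ after $\eps\to0$. As $\eta$ and $K$ were arbitrary, this proves ``$\le$'' in \eqref{eq:main}.

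\subsection{Lower bound on the distance to equilibrium}
\label{sec:34}

We now work with the limit $G_t$ and show that a faster decay would force the initial state to have the equilibrium tail, or would contradict the definition of $b_*$. Suppose that $\Xi(t)\le C\ee^{-K\sqrt t}$ with $K>2\sqrt{ab_*}$. Choose $a'>a$, $b'$ and $K'$ such that $2\sqrt{a'b'}<K'<K$. Here $b_*<b'<\beta$ if $b_*<\beta$, and $b'=\beta$ otherwise.

Let $g=G_t-G_\infty$ and $g_\kappa(t)=\int\ee^{\kappa x}\dd|g|$. For small $\kappa\in(0,b_*/2)$, H\"older's inequality gives $\int_t^\infty g_\kappa\,\dd t'\le C\ee^{-K'\sqrt t}$. For $\kappa\le\gamma<b_*$ we define
\[
P(t,\gamma)=\int\ee^{\gamma x}\dd g\,,\qquad\nu=b'-\gamma\,,\qquad(IP)(\gamma)=\int_\kappa^\gamma P\,\dd\gamma'\,.
\]
App.~\ref{sec:f} shows that, uniformly in $\gamma$,
\begin{equation}
|\partial_tP|\le M\,I|P|+C\big(\nu^{-1}+I^2|P|\big)\,I^2|P|+C\nu^{-2}g_\kappa\,.
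\label{eq:P}
\end{equation}
Since $P\to0$ for $t\to\infty$, we may integrate \eqref{eq:P} backward from infinity. We compare $|P|$ with
\begin{equation}
Q=\nu^{-5/2}(1+\nu t)^{-q}\,\ee^{-2\sqrt{a'\nu t}}\,,\qquad
-\partial_tQ=\Big[\sqrt{\frac{a'\nu}{t}}+\frac{q\nu}{1+\nu t}\Big]Q\,.
\end{equation}
The identity $\int_\nu^\infty v^{-1/2}\ee^{-2\sqrt{a'tv}}\dd v=\ee^{-2\sqrt{a't\nu}}/\sqrt{a't}$ gives
\[
IQ\le\sqrt{\frac{\nu}{a't}}\,Q\,,\qquad I^2Q\le\frac{\nu}{a't}\,Q\,.
\]
Integrating only the power of $\nu$ gives $I^2Q\le\frac43\nu^2Q$. Together these imply $(\nu^{-1}+I^2Q)I^2Q\le C\nu Q/(1+\nu t)$ with $C$ independent of $q$.

Because $M\to a<a'$, there are $q$, $t_0$ and $\eta>0$ such that for $t\ge t_0$ the first two terms of \eqref{eq:P}, evaluated on $Q$, are at most $-(1-\eta)\partial_tQ$. After enlarging $t_0$, the time integral of the last term is at most $\eta Q$. On each range $\gamma\le\gamma_1<b_*$, where $P$ is bounded, the function $v=(|P|-Q)_+$ therefore satisfies
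\[
v\le C\int_t^\infty Iv\,\dd t'\,.
\]
On this range also $v\le C\ee^{-c\sqrt t}$, by H\"older's inequality and the integrated form of \eqref{eq:P}. For $\gamma\le\kappa+\delta$, an $i$-fold iteration gives
\[
v\le C\,\frac{(C\delta)^i}{i!}\int_0^\infty\frac{\sigma^{i-1}}{(i-1)!}\,\ee^{-c\sqrt\sigma}\dd\sigma\le C\Big(\frac{4C\delta}{c^2}\Big)^i.
\]
Hence $v=0$ there if $\delta$ is small, and finitely many such steps reach $\gamma_1$. We conclude that
\begin{equation}
|P(t,\gamma)|\le\nu^{-5/2}\qquad\text{for }t\ge t_0\,,\quad\kappa\le\gamma<b_*\,.
\label{eq:Pb}
\end{equation}

Earlier times are controlled by \eqref{eq:conv}, according to which $\ee^{C_0t}\int\ee^{\gamma x}\dd G_t$ is non-decreasing. If $b_*<\beta$, then $\nu$ stays away from zero, and $\int\ee^{\gamma x}\dd G_t$ is bounded uniformly in $t\ge0$ and $\gamma<b_*$. This contradicts \eqref{eq:div}.

If $b_*=\beta$, we have $\int\ee^{\gamma x}\dd G_\infty\sim2\nu^{-3}$ for $\nu\to0$. The monotonicity gives $|P|\le C\nu^{-3}$ on $[0,t_0]$, and then \eqref{eq:P} gives $|\partial_tP|\le C\nu^{-2}$. With \eqref{eq:Pb} we find $|P(0,\gamma)|\le C\nu^{-5/2}$. But \eqref{eq:data} implies $P(0,\gamma)\sim-2\nu^{-3}$. This contradiction completes the proof of the theorem.

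\section{Summary}
\label{sec:4}

We have proved that overpopulated systems of massive scalar bosons condense in finite time and converge strongly to equilibrium, as observed numerically in \cite{MHZG}. The condensate survives the removal of the seed and of the infrared cutoff. The slow evolution of the hard modes is described by the exact law \eqref{eq:main}, in which the condensate enters through its contribution to the scalar density. No initial state of the class \eqref{eq:data} has a finite exponential relaxation time.

The result applies to every limit of the regularized equations; uniqueness of that limit is not claimed. Eq.~\eqref{eq:main} determines the upper envelope of $\Xi$, so its lower bound holds along a sequence of times. The temperature $T_*$ has been shown to be finite and at least $T$, but has not been computed for a given step function. Its determination, as well as the inclusion of anisotropy and of number-changing processes, remains open.

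\appendix

\section{Weak form of the isotropic equation}
\label{sec:a}

The angular integral $\mathcal F$ of \cite{MHZG} equals $\pi/(8p_1)$ times the length of the overlap of $[|p_1-p_2|,p_1+p_2]$ and $[|p_3-p_4|,p_3+p_4]$. Since $p_x$ is increasing and concave, the interval belonging to the pair $(s,x)$ lies inside the other one. Thus $\mathcal F=\pi\min_ip_i/(4p_1)$, which gives \eqref{eq:B}. Summing over the eight orderings gives \eqref{eq:weak}.

In the terms $-\mu f_xf_y$ and $-\mu f_xf_z$ we rename the two energies that carry $f$ as $y\le z$. Together they contribute $-\mu f_yf_z(\zeta_s+\zeta_z-\zeta_y-\zeta_{z-y+s})$, restricted to $z-y+s\ge\eps$. For convex $\zeta$ the bracket is non-negative, and dropping the restriction lowers the result. Adding $\mu f_yf_z\Delta\zeta$ produces $\delta^2\zeta$. The term $pf_yf_zf_x\Delta\zeta$ is non-negative. Finally,
\[
2\int\mu f_x\,\Delta\zeta\le\int_{s\le x}\mu(\dd s)\,xf_x\,(\zeta_s+\zeta_x)\,\dd x\le\frac{2M}{m}\int\zeta\,\dd G\,.
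\]
This proves \eqref{eq:conv}.

Without cutoff the same rearrangement gives the analog of the weak form in \cite{Lu04,CL},
\begin{equation}
\frac{\dd}{\dd t}\int\zeta\,\dd G=\int\mathcal J\,\dd\mu^{\otimes2}+\int\mathcal K\,\dd\mu^{\otimes3}\,.
\label{eq:JK}
\end{equation}
The kernels are symmetric. For $s\le y\le z$ and $s'=(s+y-z)_+$ they are
\begin{align}
\mathcal J&=\frac1{2p_yp_z}\int_0^{y+z}\min(p_y,p_v,p_{y+z-v})\,\big(\zeta_v+\zeta_{y+z-v}-\zeta_y-\zeta_z\big)\,\dd v\,,\\
\mathcal K&=\frac1{3p_yp_z}\Big[\delta^2\zeta+\frac{p_{s'}}{p_s}\big(\zeta_{s'}+\zeta_z-\zeta_s-\zeta_y\big)\Big]\,.
\label{eq:K}
\end{align}
For $\zeta\in C_b^2$ one has $|\Delta\zeta|\le C[1\wedge(y-s)][1\wedge(z-s)]$. Hence both kernels are bounded and extend continuously to zero energy, and the collisions omitted by the cutoff contribute $O(\sqrt\eps)$. The measures $G^\eps_t$ are thus equicontinuous in time, and they are tight by \eqref{eq:open}. The Arzel\`a-Ascoli theorem provides limits, which solve \eqref{eq:JK} and conserve $N$ and $U$.

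\section{Damping of the hard modes}
\label{sec:b}

We replace $f_x$, $f_z$ and $f_y$ successively by their reference values. Abbreviating $\mu=\mu(\dd s)$ and $p=p_s\dd s$, this gives
\begin{equation}
\begin{split}
j={}&-\mu\varphi_x+\mu f_y(\varphi_z-\varphi_x)+\varphi_x(pf_y-\mu)f_z+\varphi_z\big[pf_y(1+n_x)-\mu n_x\big]\\
&+\varphi_y\big[\mu(n_z-n_x)+pn_z(1+n_x)\big]+j_0\,,\\
j_0={}&-p\,(1-\ee^{-\beta s})\,\varphi_s\,n_x(1+n_y)(1+n_z)\,.
\end{split}
\label{eq:exp}
\end{equation}
For $\varphi=f$ one sets $n=0$. Let $W=(x-2)_+^kV$, and let $\bar W=x^kV$ for $x\ge1$, continued as a constant to $x<1$. We insert $\zeta=W\sign\varphi$ into \eqref{eq:weak}. All integrals are finite if $V$ is first truncated at a large constant, which preserves \eqref{eq:V}. Only $x>2$ contributes, so that $z>1$. Since $x-z\le y\le z$,
\begin{equation}
\bar W_x\le C\ee^{\Lambda(y)}\bar W_z\,,\qquad W_x-W_z\le C(1\wedge y)\,\ee^{\Lambda(y)}\bar W_z\,.
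\label{eq:Wb}
\end{equation}

The first term of \eqref{eq:exp} is treated as in Povzner's inequality \cite{Pov}. It is bounded by $\mu|\varphi_x|(-W_x+W_y+W_z+W_s)$, where $y$ runs from $\max(s,\eps)$ to $(x+s)/2$. Using $\int_0^xW\le xW_x/(k+1)$ and $W_s\le sW_x/x$, its contribution is at most
\[
-\int\Big(\frac{k-1}{k+1}Mx-C\Big)W|\varphi|\,\dd x\,.
\]

We claim that all other terms are bounded by $C\int(1\wedge x)\bar W|\varphi|\,\dd x$. The second term has a total rate that diverges for $\eps\to0$, but
\[
(\varphi_z-\varphi_x)(\zeta_x-\zeta_z)\le|\varphi_z|\,(W_x-W_z)\,,
\]
and $\int(1\wedge y)\,\ee^{\Lambda}f\,\dd y\le CA$. Its part with $\zeta_s-\zeta_y$ requires $y>2$ and is bounded directly.

In the remaining terms we use $|\Delta\zeta|\le4\bar W_x$. For the third term it suffices that $\int p_yf_y\,\dd y$ and $\int_1^\infty f_z\,\dd z$ are bounded. For $\varphi_zpf_y$ we use \eqref{eq:Wb} and $\int_0^yp_s\,\dd s\le\rho_y$.

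The other terms occur only for $n\ne0$. Then $b_1<\beta$, and
\[
\int_v^\infty\ee^{-\beta x}\,\bar W_x\,x\,\dd x\le C(1+v)\,\ee^{-\beta v}\bar W_v\,.
\]
This bounds the term $\varphi_z\mu n_x$. Together with \eqref{eq:Wb} and $n_z-n_x\le C(1\wedge y)\ee^{-\beta z}$ it bounds the term with $\varphi_y$. For $j_0$ we use in addition $\int_s^x(1+n_y)\,\dd y\le C(x+|\ln s|)$, where the logarithm is absorbed by $p_s$. This proves the claim.

Since $\rho\,\partial_tW\le a'(x+C)W$, the left-hand side of \eqref{eq:hard} is at most
\[
\int\big[-\eta\,xW+C(1\wedge x)\bar W\big]|\varphi|\,\dd x\,.
\]
The bracket is negative beyond some $R_1$, and \eqref{eq:hard} follows.

\section{States with vanishing entropy production}
\label{sec:c}

Suppose that \eqref{eq:Hto0} fails. Since $H$ decreases and is initially bounded, there is a sequence of states with $\eps\to0$, $H\ge c$ and $\dot H\to0$. They share a bounded exponential moment. The entropy density is at most $2\sqrt f$, so the entropies converge whenever the $f$ converge locally in measure. Along a subsequence $u$ converges weakly to some $\bar u$. This limit is not zero, because the entropy stays above its positive initial value.

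On $[0,1]^2$ one has $\Gamma(A,B)\ge(A-B)^2$, so $u_1u_2-u_3u_4\to0$ in $L^1_{\rm loc}$. We average over $x_3\in[0,x_1+x_2]$ and integrate against a smooth bump $\vartheta(x_2)$, supported in $(0,\infty)$, with $\int\vartheta\bar u>0$. This gives
\[
u(x_1)\int\vartheta u=\int\vartheta(v-x_1)\,\frac{(u*u)(v)}{v}\,\dd v+o(1)\qquad\text{in }L^1_{\rm loc}\,.
\]
The integral on the right is uniformly Lipschitz in $x_1$. Hence the convergence is strong, and $\bar u$ is a continuous solution of $\bar u_1\bar u_2=\bar u_3\bar u_4$. It follows that $\bar u=\ee^{-\alpha-\bar\beta x}$, with $\alpha\ge0$, and with $\bar\beta>0$ by integrability.

Consider a compact set on which $\alpha+\bar\beta x>0$, and in it the points $x_1$ with $\theta<(\alpha+\bar\beta x_1)/2$. For these points $|u_1u_2-u_3u_4|\ge c$ and $\min_ip_i\ge c\,p_1$ on at least half of the rectangle $(x_2,x_3)\in[1,2]\times[\frac14,\frac12]$. By \eqref{eq:H} they carry a number at most $C|\dot H|\to0$. On the rest of the set $f$ is bounded. Thus $\rho f$ converges in $L^1$ on such sets, and the limiting Bose distribution $\bar f$ has the energy $U$.

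If $\alpha>0$, the last term of \eqref{eq:H} also forces $N_c\to0$, so $\bar f$ has the number $N$. But $\bar f-n$ then changes sign once, from negative to positive, at some $x_0>0$. Therefore $\int(x-x_0)\rho(\bar f-n)\,\dd x>0$, which means $N<\int\rho n\,\dd x$ and contradicts \eqref{eq:data}. Hence $\alpha=0$, $\bar\beta=\beta$ and $H\to0$, contrary to the assumption.

\section{Entropy production in collisions with the condensate}
\label{sec:d}

The estimate derived here is a local Bose counterpart of the linear entropy inequality of Aizenman and Bak for coagulation and fragmentation \cite{AB}. Constants may depend on $R$ unless stated otherwise. We write $\tilde D=\tilde D_R$ and put $\theta=\beta x$ on $(0,\eps)$. We may assume that $\tilde D$ is small, since otherwise \eqref{eq:Da}--\eqref{eq:Dc} are trivial.

Let $l\le h$ be the two numbers $\theta_y+\theta_z$ and $\theta_{y+z}$. By concavity of $1-\ee^{-v}$, the integrand $\Psi$ of $D_R$ satisfies
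\[
\Psi\ge\frac{\ee^{-l}\,(1-\ee^{l-h})^2}{(1-\ee^{-l})(1-\ee^{-h})^2}\ge\frac{(1-l/h)^2}{\ee^l-1}\,.
\]
For $0<r\le1$ we have $1-\ee^{(l-h)/r}\le(1-l/h)(1+l/r)$ and $\ee^l-1\le r\,\ee^{l/r}$. Consequently
\[
(\ee^{-l/r}-\ee^{-h/r})^2\le r\,\ee^{-l/r}(1+l/r)^2\,\Psi\le2r\,\Psi\,.
\]
The functions $v_r(\xi)=\exp[-\theta(r\xi)/r]$ on $[0,R]$ therefore obey
\begin{equation}
\int_{\xi+\xi'\le R}\big[v_r(\xi)v_r(\xi')-v_r(\xi+\xi')\big]^2\dd\xi\,\dd\xi'\le C\tilde D/r\,.
\label{eq:defect}
\end{equation}

Suppose that a function $0\le v\le1$ is close to $\ee^{-\beta\xi}$ in $L^2(0,R)$, and let $\delta^2$ be the left-hand side of \eqref{eq:defect} for $v$. Then
\begin{equation}
\|v-\ee^{-\gamma\xi}\|_{L^2(0,R)}\le C\delta\qquad\text{for some }\gamma\ge0\,.
\label{eq:stab}
\end{equation}
Indeed, choose $\xi_0\in[R/4,R/2]$ such that $v(\xi+\xi_0)=v(\xi_0)v(\xi)+O(\delta)$ in $L^2(0,R-\xi_0)$. Put $J=\int_0^{\xi_0}v\ge c$. The average $\bar v(\xi)=J^{-1}\int_\xi^{\xi+\xi_0}v$ equals $v+O(\delta)$ in $L^2$. It solves $\bar v'=-\gamma\bar v+O(\delta)$ with $\bar v(0)=1$ and $\gamma=[1-v(\xi_0)]/J$. This proves \eqref{eq:stab} on $[0,R-\xi_0]$. Inserting the result into $J$ gives $v(\xi_0)=\ee^{-\gamma\xi_0}+O(\delta)$, which extends it to $[0,R]$.

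Since $H$ is small, \eqref{eq:stab} applies to $v_1$. We call the resulting exponent $\tilde\beta$, which is close to $\beta$, and the corresponding Bose function $\tilde n$. We continue through $r=1/2,1/4,\dots$ by means of $v_{r/2}(\xi)=v_r(\xi/2)^2$. Successive exponents differ by at most $C(\tilde D/r)^{1/2}$, and these differences form a geometric series. So the induction proceeds as long as $r\ge K_0\tilde D$ with a large constant $K_0$, and it gives $\|v_r-\ee^{-\tilde\beta\xi}\|^2\le C\tilde D/r$. In terms of $d_x=\theta_x/(\tilde\beta x)-1$ this reads
\begin{equation}
\int_{\ell/4}^{\ell}(1\wedge d_x^2)\,\dd x\le C\tilde D\qquad\text{for all }\ell\le R\,.
\label{eq:dy}
\end{equation}
For $\ell\le C\tilde D$ the bound is trivial.

Where $d_x\ge-1/2$ we have
\[
\hh(f|\tilde n)\le C(1\wedge d_x^2)(1+|\ln x|)\,,\qquad|f-\tilde n|\le C(1\wedge|d_x|)/x\,.
\]
Since $\rho\le C\sqrt x$, a dyadic summation of \eqref{eq:dy} shows that these points contribute at most $C\tilde D$ to $\int\rho\,\hh(f|\tilde n)$, and at most $C_\eta\tilde D^{1/2-\eta}$ to $\int\rho|f-\tilde n|$.

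Where $d_x<-1/2$ we use $\hh(f|\tilde n)\le\tilde\beta xf$ and $|f-\tilde n|\le f$. Let such a point satisfy $x\ge K_1\tilde D$ with $K_1$ large. By \eqref{eq:dy}, half of the $y\in[x/4,3x/4]$ have $|d_y|,|d_{x-y}|\le1/10$, and for them $\Psi\ge c(1+f_x)$. Hence $\int xf\,\dd x\le C\tilde D$ over these points. They contribute at most $C\tilde D$ and $C\tilde D^{1/2}$ to the two integrals. The remaining points, with $x<K_1\tilde D$, contribute at most $CN\tilde D$ and $G((0,K_1\tilde D])$.

Altogether $\int_0^R\rho\,\hh(f|\tilde n)\,\dd x\le C\tilde D$. Energy conservation, $\int x\rho\varphi\,\dd x=0$, and \eqref{eq:CK} for $\tilde n$ now give
\[
|\tilde\beta-\beta|\le C_R\tilde D^{1/2}+C\tau_R\,,
\]
with $C$ independent of $R\ge2$. Both $\int x|\tilde n-n|\,\dd x$ and $\int\rho|\tilde n-n|\,\dd x$ are at most $C|\tilde\beta-\beta|$, which proves \eqref{eq:Db} and \eqref{eq:Dc}. Eq.~\eqref{eq:Da} follows from the identity $\hh(f|n)=\hh(f|\tilde n)+\hh(\tilde n|n)+(\beta-\tilde\beta)x(f-\tilde n)$.

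\section{Localized entropy balance}
\label{sec:e}

We insert $\zeta=w\psi$, with $\psi(0)=0$, into \eqref{eq:weak} and write
\[
\Delta(w\psi)=w_x\Delta\psi+\sum_{i=s,y,z}\sigma_i(w_i-w_x)\psi_i\,,\qquad\sigma_s=1\,,\quad\sigma_y=\sigma_z=-1\,.
\]
The first term is dissipative, and its condensate part is $-N_cD/m$. The $i$-th term of the sum requires $x>R$, $z>R/2$ and $x_i<R+1$, where $x_i$ is the energy of leg $i$. Moreover $0\le w_i-w_x\le1$ and $w_z-w_x\le1\wedge y$.

Although $\psi$ is unbounded below, it can be replaced by
\[
\hat\psi=\min\Big\{\beta x,\ \frac{|\varphi|}{n(1+n)}\Big\}\,.
\]
For $f\ge n$ one has $0\le\psi\le\hat\psi$. For $f_i<n_i$ we use that $\sigma_ij$ is affine in $f_i$ and non-negative at $f_i=0$. Therefore
\[
\psi_i\sigma_ij\le\frac{f_i}{n_i}\,|\psi_i|\,|j|_{f_i=n_i}\le\hat\psi_i\,|j|_{f_i=n_i}\,.
\]
In both cases $\mu$ is bounded by $\bar\mu=\mu+p\,n\,\dd s$, which has finite mass.

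Substituting $f_y=n_y+\varphi_y$ and $f_z=n_z+\varphi_z$ in \eqref{eq:exp} gives four linear terms,
\begin{align*}
j_x&=\varphi_x\big[pn_yn_z-\mu(1+n_y+n_z)\big]\,,&
j_z&=\varphi_z\big[\mu(n_y-n_x)+pn_y(1+n_x)\big]\,,\\
j_y&=\varphi_y\big[\mu(n_z-n_x)+pn_z(1+n_x)\big]\,,&
j_s&=j_0\,,
\end{align*}
and the nonlinear remainder
\[
\mu(\varphi_y\varphi_z-\varphi_x\varphi_y-\varphi_x\varphi_z)
+p\big[\varphi_y\varphi_z(1+n_x)+\varphi_x\varphi_yn_z+\varphi_x\varphi_zn_y+\varphi_x\varphi_y\varphi_z\big]\,.
\]

For the remainder we use $(w_i-w_x)\hat\psi_i\le CR(1\wedge y)$. Each term contains two factors $\varphi$, one of them at an energy above $R/2$. The third integration is bounded by $\int\bar\mu$, $\int p(n+|\varphi|)$ or $\int_0^yp\le CE_y^2$. The result is at most $CR\,\ee^{-\beta'R/2}Y^2$.

The diagonal linear terms satisfy $\psi_i\sigma_ij_i\le0$, because $n$ is decreasing, and can be dropped. For $k\ne i$ we use
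\begin{align*}
|j_x|&\le C|\varphi_x|\big[\bar\mu(1+n_y)+pn_y\ee^{-\beta z}\big]\,,&|j_z|&\le C|\varphi_z|(\bar\mu+p)\,n_y\,,\\
|j_y|&\le C|\varphi_y|\,\ee^{-\beta z}\big[(1\wedge y)\bar\mu+p\big]\,,&|j_s|&\le C|\varphi_s|\,p\,(1\wedge s)(1+n_y)\,\ee^{-\beta x}\,,
\end{align*}
together with $\hat\psi_i\le C(1\wedge x_i)^2\ee^{\beta x_i}|\varphi_i|$ and $\hat\psi_s\bar\mu\le Cs\,p\,|\varphi_s|$. We fix $x_i$ and $x_k$ and integrate $(w_i-w_x)\hat\psi_i|j_k|$ over the remaining variable. This gives at most
\[
C(1\wedge x_i)(1\wedge x_k)\,E_i^2E_k^2\,|\varphi_i\varphi_k|\;\kappa_{ik}
\]
with the following factors:
\[
\begin{array}{c|c|c}
(i,k)&\kappa_{ik}&\text{restriction}\\\hline
(y,x),\ (z,x)&\ee^{\beta x_i}&x_i<R+1,\ x_k>R\\
(y,z),\ (z,y),\ (s,z),\ (s,x)&1&\max(x_i,x_k)>R/2\\
(y,s),\ (z,s)&\ee^{\beta(x_i-R)}&x_i<R+1\\
(s,y)&\ee^{\beta s-\beta\max(s,R/2)}&s<R+1
\end{array}
\]
For $\beta'=2\beta/3$ each row satisfies $\kappa_{ik}\le C\ee^{-\beta R/3}\,\ee^{\beta'(x_i\wedge R)+\beta'(x_k\wedge R)}$. This proves \eqref{eq:F}.

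\section{Laplace transform of the collision integral}
\label{sec:f}

For $\kappa\le\gamma<b_*$ the uniform moment bounds allow us to take $\zeta=\ee^{\gamma x}$ in \eqref{eq:JK}. We call a kernel \emph{regular} if, for each choice of one of its variables, it is bounded by $C\ee^{\kappa x}$ in that variable times $\ee^{(b_*-\kappa/2)x}$ in the others. Its integral over $\mu$ is bounded, and it differs from the equilibrium value by at most $Cg_\kappa$.

Two types of regular kernels occur. The first is bounded by a polynomial times $\ee^{\gamma y}$, where $y$ is not the largest variable. The second is bounded by $C\ee^{\gamma z}$ and supported in $z\le s+y$, like the last term of \eqref{eq:K}.

Carrying out the integral in $\mathcal J$, we find up to regular kernels, for $s\le y\le z$,
\begin{align*}
2\mathcal J&\equiv1_{z>1}\frac{\ee^{\gamma z}}{p_z}\Big[y-z+\frac2\gamma+\frac2{p_y}\int_0^yp_v\big(\ee^{\gamma(y-v)}-1\big)\dd v\Big]\\
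&=1_{z>1}\frac{\ee^{\gamma z}}{p_z}\Big[-E_z+\alpha(y)+2c_\gamma1_{y>1}\frac{\ee^{\gamma y}}{p_y}\Big]\,,\\
3\mathcal K&\equiv1_{z>1}\frac{\ee^{\gamma z}}{p_z}\Big[\alpha(s,y)+\ee^{-\gamma s}\,1_{y>1}\frac{\ee^{\gamma y}}{p_y}\Big]\,.
\end{align*}
Here $c_\gamma=\int_0^\infty p_v\ee^{-\gamma v}\dd v$, $|\alpha(y)|\le CE_y$ and $|\alpha(s,y)|\le C$.

We now remove the ordering of the variables, counting ties with their symmetry weights. In the last term of $\mathcal K$, dropping $s\le y$ only adds a term of the form $\alpha(s,y)\ee^{\gamma z}/p_z$ with bounded $\alpha$. In the terms with $E_z$ or $\alpha$, dropping $y\le z$ adds regular kernels. The last terms of $\mathcal J$ and $\mathcal K$ are then symmetric in $y$ and $z$ and factorize. With $P_1=\int_{x>1}\ee^{\gamma x}\dd G/p$ and $P_2=\int_{x>1}\ee^{\gamma x}\dd G/\rho$ we obtain
\begin{equation}
\frac{\dd}{\dd t}\int\ee^{\gamma x}\dd G=-MP_1+c_2P_2^2+c_1P_2+c_0\,.
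\label{eq:Lap}
\end{equation}
The coefficients $M,c_0,c_1,c_2$ are bounded uniformly in $\gamma$ and lie within $Cg_\kappa$ of their equilibrium values.

In equilibrium the right-hand side of \eqref{eq:Lap} vanishes, and $P_1\le C\nu^{-2}$, $P_2\le C\nu^{-1}$. To estimate the deviations of $P_1$ and $P_2$, we note that $1/p_x$ is the Laplace transform of $\ee^{-m\sigma}I_0(m\sigma)\in[0,1]$, with $I_0$ the modified Bessel function. Likewise $1/\rho_x$ is the Laplace transform of a function with values in $[0,\sigma]$. Splitting the $\sigma$-integrals at $\gamma-\kappa$ gives
\[
|\delta P_1|\le I|P|+Cg_\kappa\,,\qquad|\delta P_2|\le I^2|P|+Cg_\kappa\,.
\]
Subtracting the equilibrium identity from \eqref{eq:Lap} yields \eqref{eq:P}.

\end{document}
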